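# The exact degree of polynomial time with unstratified store, threads and control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunel and Madet proved that a light affine λ-calculus with stratified higher-order store terminates in polynomial time. We replace stratification by a finite *policy*, which says which grades of duplicable code may allocate, call or copy which others. Our language is untyped. It has dynamically allocated higher-order store, threads, and delimited continuations, which may be multi-shot when the policy allows it. We classify all policies. Either the worst-case running time is Θ(nᵏ), for an integer k computable from the policy in polynomial time; or all programs terminate but the worst case is at least exponential; or some program diverges. The light discipline of depth d lies inside a maximal polynomial policy, whose degree is exactly 2ᵈ.

## 1. Known results and what is new

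Brunel and Madet [1, Theorem 1] show that there are polynomials $P_d$ such that every well-typed program of size $n$ and modal depth $d$ stops within $P_d(n)$ steps. Each region must be accessed at a single depth and hold a §-type, and recursive types must be guarded. No degree is given. Threads and control operators are left as future work.

The strongest related results that I know are these.

* **Effects.** Madet [2] proves a polynomial bound for an untyped light calculus with regions and threads, under every scheduler. The degree is of order $2^d$. His proof reorders runs by depth, and needs each region to be accessed at a single depth. There are no control operators. Dal Lago, Martini and Sangiorgi [3] prove a polynomial bound for soft higher-order processes.
* **Pure systems.** Roversi and Vercelli [4] characterize the polynomial-time systems among the "sensible" subsystems of a multimodal stratified logic. Perrinel [5] gives sufficient acyclicity criteria that cover light logic and several extensions. These results concern proof nets without effects, and establish polynomiality rather than the exact degree.
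* **Control.** Dal Lago and Pellitta [6] bound λμ-terms using types annotated with polynomials. Chu, Guo and Hoffmann [7] give an amortized analysis of effect handlers with one-shot continuations.
* **Degree.** For pure light logic, the upper bounds come from squaring at each depth [8, 9]. Neergaard and Mairson [10] obtain lower bounds by repeated squaring.

The main new result is Theorem 1. It goes beyond [1, 2] in three ways.

1. **The store is not stratified.** Any code may read or write any value at any location.
2. **Control is included**, together with store and threads. One-shot continuations are unrestricted. Multi-shot continuations are subject to a finite-state run-time check.
3. **The result is exact.** For every policy we decide termination and polynomiality and compute the optimal degree. This includes polynomial policies whose allocation dependencies are cyclic.

Theorem 2 recovers the theorem of [1], without its typing hypotheses and with the sharp bound $(\Theta(n))^{2^d}$.

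Several ideas are borrowed. The chains of Section 4 are a run-time form of Girard's restriction of !-boxes to one premise [8]. Using many modalities and counting the copies of each box appear in [4, 5]. Proving termination by levels on replicated code follows [11].

## 2. The calculus and the main theorem

### Terms

Fix a finite set $G$ of *grades*. Put $G_0=G\cup\{0\}$, where $0\notin G$ stands for the top level.

There are *affine* variables $x,y,z,h,\dots$ and *shared* variables $u,v$. An *atom* $p$ is a constant (such as $\star$ or an integer), a location, or a thunk name $t$. Let $s$ range over shared variables and atoms, and $a$ over $G$.

$$
\begin{aligned}
M,N::={}&x\mid s\mid \lambda x.M\mid MN\mid (M,N)\mid \mathsf{let}\,(x,y)=M\,\mathsf{in}\,N\mid \mathsf{share}\,u=M\,\mathsf{in}\,N\\
\mid{}&\mathsf{box}_aM\mid \mathsf{call}_a s\mid \mathsf{link}_a s\mid \mathsf{freeze}_aM\\
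\mid{}&\mathsf{op}(M,N)\mid \mathsf{if}(M,N,N')\mid \mathsf{new}\mid \mathsf{get}\,M\mid \mathsf{set}(M,N)\mid \mathsf{fork}\,M\mid \langle M\rangle\mid \mathsf{capture}\,x.M
\end{aligned}
$$

Each affine variable occurs at most once in its scope, and the body of a box has no free affine variable. Terms built from the first two lines are *pure*. Values are $V,W::=p\mid\lambda x.M\mid(V,W)$. We use tuples and patterns as abbreviations.

An *operator* is a syntax node other than a variable or an atom. The size $|M|$ is one plus the number of operators. An operator is on the *surface* of $M$ if it is not inside the body of a box of $M$. Thus the surface extends under λ, and includes the outermost box nodes.

### Policies

A *policy* $\Sigma$ assigns to each $a\in G$ sets

$$\mathrm{Make}(a),\ \mathrm{Call}(a),\ \mathrm{Link}(a)\subseteq G,\qquad \{0\}\subseteq\mathrm{From}(a)\subseteq G_0 .$$

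We put $\mathrm{Make}(0)=\mathrm{Call}(0)=G$. The set $\mathrm{From}(a)$ lists the grades whose run-time values may be made duplicable at grade $a$. This must not grant new permissions, so we require

$$b\in \mathrm{From}(a)\ \Longrightarrow\ \mathrm{Make}(a)\subseteq \mathrm{Make}(b)\ \text{ and }\ \mathrm{Call}(a)\subseteq \mathrm{Call}(b).\tag{1}$$

A term *obeys* $a$ if each surface $\mathsf{box}_b$ has $b\in\mathrm{Make}(a)$ and each surface $\mathsf{call}_b$ has $b\in\mathrm{Call}(a)$.

A box $\mathsf{box}_aN$ is *legal* if:

* $N$ obeys $a$ and has at most one surface link;
* that link, if present, is $\mathsf{link}_b u$ with $b\in\mathrm{Link}(a)$ and $u$ bound outside the box.

A *program* is a closed term with no thunk names and no surface link, all of whose boxes are legal. This is a syntactic condition, and it does not mention locations, threads or continuations.

### Execution

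A state consists of finitely many threads (closed terms), a multiset of closed values at each location, and a table $H$ of thunks. Initially the program is the only thread and everything else is empty.

An evaluation context $E$ may descend into either argument of an application, pair, op or set. It may also descend into the first argument of let, share, freeze, if, get and $\langle\cdot\rangle$. A step applies one of the following rules in any evaluation context of any thread. So all argument orders and all schedulers are covered.

| Redex | Result |
|---|---|
| $(\lambda x.M)V$ | $M[V/x]$ |
| $\mathsf{let}\,(x,y)=(V,W)\,\mathsf{in}\,M$ | $M[V/x,W/y]$ |
| $\mathsf{share}\,u=p\,\mathsf{in}\,M$ | $M[p/u]$ |
| $\mathsf{box}_aM$ | a fresh $t$, with $H(t)=(a,M)$ |
| $\mathsf{freeze}_aV$, if $V$ is freezable at $a$ | a fresh $t$, with $H(t)=(a,V)$ |
| $\mathsf{call}_at$ or $\mathsf{link}_at$, if $H(t)=(a,M)$ | a copy of $M$ |
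| $\mathsf{op}(p,p')$ | a constant, given by an arbitrary fixed relation |
| $\mathsf{if}(p,N,N')$ | $N$ if $p\ne0$, otherwise $N'$ |
| $\mathsf{new}$ | a fresh, empty location |
| $\mathsf{set}(l,V)$ | $\star$, adding $V$ to $l$ |
| $\mathsf{get}\,l$ | any value in $l$, which is removed |
| $\mathsf{fork}\,M$ | $\star$, starting the thread $M$ |
| $\langle V\rangle$ | $V$ |
| $\langle E[\mathsf{capture}\,x.M]\rangle$, with no delimiter around the hole of $E$ | $M[\lambda y.E[y]/x]$ |

The store behaves as in [1, 2]. An ordinary higher-order reference is a location holding a thunk name, which can be read, shared and put back.

A call or link step is an *activation* of $t$, of grade $a$. It *releases* the surface operators of the new copy and gives them the *stamp* $a$. The surface operators of the program are released at the start, with stamp 0. Operators keep their identity and stamp when they move. In the capture rule, we regard the node $\lambda y$ as the capture node, renamed.

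A value is *freezable at $a$* if it obeys $a$, has no surface link, and all its surface operators have stamps in $\mathrm{From}(a)$. For example,

$$\mathsf{capture}\,x.\ \mathsf{share}\,u=\mathsf{freeze}_a\,x\ \mathsf{in}\ \big((\mathsf{call}_au)\,0,\ (\mathsf{call}_au)\,1\big)$$

resumes its continuation twice, provided the continuation is freezable. In programs without freeze, stamps do not affect execution.

### The degree of a policy

The *link graph* on $G$ has an edge from $a$ to each $b\in\mathrm{Link}(a)$. Loops count as cycles, and paths may have length zero. For $f:G_0\to\mathbb N\cup\{\infty\}$ with $f(0)=0$, and for $a\in G$, define the following, with $b$ ranging over $G_0$:

$$
\begin{aligned}
\mu_f(a)&=\max\{f(b): a\in\mathrm{Make}(b)\},\\
\kappa_f(a)&=\max\{f(b): \text{the link graph has a path from }\mathrm{Call}(b)\text{ to }a\},\\
\varphi_f(a)&=\max\{f(b): b\in\mathrm{From}(a)\},\\
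\gamma_f(a)&=\max_{Z}\ \min_{c\in Z}\ \mu_f(c).
\end{aligned}
$$

Here $Z$ ranges over the simple link cycles through $a$, and $\gamma_f(a)=-1$ if there are none. Put $\Phi(f)(0)=0$ and

$$
\ell_f(a)=\max\big\{\varphi_f(a),\ \min\{\mu_f(a),\,1+\gamma_f(a)\}\big\},\qquad
\Phi(f)(a)=1+\kappa_f(a)+\ell_f(a).
$$

A *bad cycle* is a cycle in $G$ made of Call and Link edges, at least one of which is a Call edge. Let $W_\Sigma(n)$ be the supremum of the lengths of runs of programs of size at most $n$.

> **Theorem 1.** The map $\Phi$ has a unique fixed point $e$, computable in polynomial time from $\Sigma$. Put $k=1+\max_{a\in G_0}e(a)$. Exactly one of the following cases holds.
>
> 1. **$k$ is finite.** Then $W_\Sigma(n)=\Theta(n^k)$. Every run of a program of size $n$ has at most $\big(2(|G|+1)^2n\big)^k$ steps, and at most $n^k$ steps if the program contains no freeze.
> 2. **$k=\infty$ and there is no bad cycle.** Then every run is finite, but $W_\Sigma(n)\ge2^{\Omega(n)}$.
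> 3. **There is a bad cycle.** Then some program diverges.
>
> All lower bounds are attained by pure programs. These contain no freeze if $\mathrm{From}(a)=\{0\}$ for all $a$.

In particular, store, threads and control never change the degree.

## 3. The fixed point

Write $f\equiv_jg$ if $\min(f,j)=\min(g,j)$ pointwise. The truncation at $j$ of a maximum, minimum or sum of nonnegative quantities is determined by their truncations at $j$. Whether $\gamma_f(a)=-1$ does not depend on $f$. Because of the leading 1 in $\Phi$, it follows that

$$f\equiv_jg\ \Longrightarrow\ \Phi(f)\equiv_{j+1}\Phi(g).\tag{2}$$

Any two functions are related by $\equiv_0$, so there is at most one fixed point.

Since $\Phi$ is monotone, the finite-valued functions $f_j=\Phi^j(0)$ increase to a limit $e$. By (2), $f_j\equiv_jf_{j'}$ for all $j'\ge j$. Hence

$$f_j\equiv_je.\tag{3}$$

So $\Phi(e)\equiv_{j+1}f_{j+1}\equiv_{j+1}e$ for all $j$, and $e$ is a fixed point.

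To compute $e$, iterate $\Phi$ from the function that is $\infty$ on $G$. The iterates decrease and stay above $e$. Suppose an iterate $g$ differs from $e$. Among the grades where they differ, choose $a$ with $j=e(a)$ least. Then $j$ is finite and $g\equiv_je$, so (2) gives $\Phi(g)(a)=j$. Thus each iteration settles another grade, and $|G|$ iterations suffice.

If the finite values of $g$ are at most $m$, those of $\Phi(g)$ are at most $2m+2$. So all numbers have $O(|G|)$ bits. Finally, $\gamma_g(a)$ is found by testing, for each value $\theta$ of $\mu_g$, whether $a$ lies on a link cycle within $\{c:\mu_g(c)\ge\theta\}$. The algorithm therefore takes polynomial time.

## 4. Upper bounds

Fix a program $P$ of size $n$ and a run of $P$. Every operator in the run is a copy of an operator of $P$, its *origin*. Call a thunk *boxed* or *frozen* according to the rule that allocated it.

**Lemma 1.**

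* (a) The number of steps is at most the number of released operators.
* (b) The body of a box with origin $\beta$ is the body of $\beta$, with atoms substituted for some of its free shared variables.
* (c) A released $\mathsf{box}_c$, $\mathsf{call}_c$ or $\mathsf{link}_c$ with stamp $b$ has $c$ in $\mathrm{Make}(b)$, $\mathrm{Call}(b)$ or $\mathrm{Link}(b)$, respectively.
* (d) An activation of a thunk $t$ releases at most one link, and none if $t$ is frozen. That link fires at most once, and can only activate a thunk older than $t$.

*Proof.* Redexes are closed, and every rule preserves the two conditions on affine variables. Substitution for an affine variable therefore moves or discards a value. It never copies the value or puts it inside a box. Substitution for a shared variable changes no operator. This gives (b).

The store, fork and capture rules only move operators. So every surface operator of a thread or stored value has been released, and only activations add such operators. Each rule permanently removes at least one of them; for capture, this is the delimiter. The copies later made of a frozen value count as newly released operators. This gives (a).

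Part (c) follows from (b) and legality for boxed thunks, from freezability for frozen thunks, and from the definition of a program for stamp 0. The first sentence of (d) follows in the same way.

A link is consumed when it fires. Its argument was bound outside its box, so it had been replaced by an atom when the box was allocated as $t$. If this atom is a thunk name, it is older than $t$. ∎

Say that an activation *follows* another if it is fired by the link that the other released. By (d), the activations are partitioned into *chains* with the following properties.

* A chain starts with a call and continues by links.
* Its grades form a walk in the link graph.
* Its thunks are pairwise distinct, and only the last can be frozen.

The members of a chain need not be consecutive in time or belong to the same thread. This is why the effects play no further part in the proof.

If $P$ contains no freeze, put $\sigma=1$ and $N=n$. Otherwise put $\sigma=|G|+1$ and $N=2\sigma^2n$. In both cases, operators of a given origin are released with at most $\sigma$ different stamps. Indeed, without freeze the stamp is the grade of the innermost box of $P$ around the origin, or 0 if there is none.

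Let $R(\nu,a)$ be the number of operators released with origin $\nu$ and stamp $a$.

**Lemma 2.** If $e(a)<\infty$, then $R(\nu,a)\le N^{e(a)}$.

*Proof.* We use induction on $e(a)$. Clearly $R(\nu,0)\le1$. Let $a\in G$, and write $\mu,\kappa,\varphi,\gamma,\ell$ for the quantities at $a$ with $f=e$. Since $e(a)=1+\kappa+\ell$, the induction hypothesis applies to every $b$ with $e(b)\le\max(\kappa,\ell)$.

*The number of chains.* A chain that contains an activation of grade $a$ starts with some $\mathsf{call}_c$, where $c$ has a link path to $a$. By Lemma 1(c), the stamp $b$ of this call satisfies $e(b)\le\kappa$. Summing over origins and stamps, there are at most $\sigma nN^\kappa$ such chains.

Now fix one chain. We bound its contribution to $R(\nu,a)$.

*Frozen thunks.* The chain contains at most one. If it has grade $a$, its surface operators were distinct released operators with stamps in $\mathrm{From}(a)$. At most $\sigma N^{\varphi}\le\sigma N^\ell$ of them have origin $\nu$.

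*Boxed thunks.* By Lemma 1(b), a boxed thunk contributes only if its box has origin $\beta$, the innermost box of $P$ around $\nu$, and $\beta$ has grade $a$. It then contributes 1. Call these the $\beta$-thunks. There are three cases.

* Suppose $\gamma=-1$. The chain visits grade $a$ at most once, so it contains at most one $\beta$-thunk.
* Suppose $\gamma\ge0$ and $\mu\le1+\gamma$, so that $\mu\le\ell$. Every released copy of $\beta$ has a stamp $b$ with $e(b)\le\mu$. So the whole run allocates at most $\sigma N^\mu$ $\beta$-thunks, and the chain uses each at most once.
* Suppose $\gamma\ge0$ and $1+\gamma<\mu$, so that $1+\gamma\le\ell$. The set $X=\{c:\mu_e(c)\le\gamma\}$ meets every simple link cycle through $a$, and hence every nonempty closed walk through $a$. So the segment of the chain from one $\beta$-thunk up to, but excluding, the next contains a boxed thunk with grade in $X$. A released box with grade in $X$ has a stamp $b$ with $e(b)\le\gamma$. The run therefore allocates at most $\sigma(n-1)N^\gamma$ such thunks. Hence the chain contains at most $1+\sigma(n-1)N^\gamma\le\sigma N^{1+\gamma}$ $\beta$-thunks.

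In each case the boxed thunks contribute at most $\sigma N^\ell$.

Without freeze, we obtain $R(\nu,a)\le nN^\kappa\cdot N^\ell=N^{e(a)}$. With freeze, we obtain $R(\nu,a)\le\sigma nN^\kappa\cdot2\sigma N^\ell=N^{e(a)}$. ∎

If $k$ is finite, summing over origins and stamps gives

$$\#\text{steps}\ \le\ \#\text{released operators}\ \le\ \sigma nN^{k-1}\ \le\ N^k.\tag{4}$$

This is the upper bound in case 1.

**Termination without bad cycles.** Let $\rho(a)$ be the number of grades reachable from $a$ by Call and Link edges, including $a$. It does not increase along a Link edge. With no bad cycle, it strictly decreases along a Call edge.

Arrange the activations of a run in a tree whose root is the start of the run. The parent of an activation is the event that released the call or link which fired it. The tree is finitely branching. Below the root, each edge either decreases $\rho$, or passes to an older thunk without increasing $\rho$. So there is no infinite branch. By König's lemma the tree is finite, and by Lemma 1(a) so is the run.

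## 5. Lower bounds

### Bad cycles

Write a bad cycle as $c_0,\dots,c_q$ with $c_0\in\mathrm{Call}(c_q)$. At top level, use share to bind $u_q$ to

$$\mathsf{box}_{c_q}\big(\lambda z.\,\mathsf{share}\,v=z\,\mathsf{in}\,(\mathsf{call}_{c_0}v)\,v\big).$$

For $i=q-1,\dots,0$, bind $u_i$ to $\mathsf{box}_{c_i}(\mathsf{call}_{c_{i+1}}u_{i+1})$ or to $\mathsf{box}_{c_i}(\mathsf{link}_{c_{i+1}}u_{i+1})$, according to the kind of edge. Once these bindings have been evaluated, $(\mathsf{call}_{c_0}u_0)\,u_0$ reduces to itself in a positive number of steps.

This proves case 3. By (4), a bad cycle forces $k=\infty$, so the three cases are exclusive.

### Realizing the iterates of Φ

Let $I=\lambda z.z$. For a closed value $F$, put

$$F^{[0]}=I,\qquad F^{[m+1]}=\lambda z.F(F^{[m]}z),\qquad S_F=\lambda h.\lambda z.F(h\,z).$$

Evaluating $F^{[m]}V$ applies $F$ to $V$ $m$ times in succession. Also, $S_F\,F^{[m]}$ reduces to $F^{[m+1]}$.

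An *$a$-job* is a closed pure value that obeys $a$, has only legal boxes, and has no freeze, thunk name or surface link.

A function $f:G_0\to\mathbb N$ is *realized at cost $K$* if the following holds. For every $n\ge2$ and every family $(F_a)_{a\in G_0}$, where $F_a$ is an $a$-job, there is a pure program of size at most $Kn+\sum_a|F_a|$ that evaluates to the tuple

$$\big(F_a^{[n^{f(a)}]}\big)_{a\in G_0},$$

and component $a$ of this tuple carries only the stamps 0 and $a$.

The coefficient of $|F_a|$ is 1. This is what makes costs add, rather than multiply, in the next lemma.

**Lemma 3.** There is a constant $C$, depending only on $\Sigma$, such that $f_j=\Phi^j(0)$ is realized at cost $C(j+1)$ for every $j$.

*Proof.* The program $(F_a^{[1]})_a$ realizes $f_0$ at constant cost. Suppose $f$ is realized at cost $K$. We realize $\Phi(f)$ at cost $K+O(1)$. All implicit constants depend only on $\Sigma$.

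Several $b$-jobs $J_1,\dots,J_q$ can be merged into the single $b$-job

$$J=\lambda(h_1,\dots,h_q).\,(S_{J_1}h_1,\dots,S_{J_q}h_q).$$

Then $J^{[m]}(I,\dots,I)$ evaluates to $(J_1^{[m]},\dots,J_q^{[m]})$. So one use of the hypothesis lets us *order* a bounded number of jobs at each grade. Ordering $J'$ at $b$ supplies, for one use, the value $J'^{[n^{f(b)}]}$ with stamps in $\{0,b\}$.

The new program first obtains all the orders listed below. It then runs two phases of top-level code for each $a\in G$. Component 0 of its result is simply $F_0^{[1]}$.

Fix $a\in G$. Write $F=F_a$, $\ell=\ell_f(a)$ and $L=n^\ell$.

**Phase 1.** We build a thunk $t$ of grade $a$ such that

$$(\mathsf{call}_at)\,F^{[m]}\ \text{ evaluates to }\ F^{[m+L]}\quad\text{for all }m,\tag{5}$$

and the operators added to $F^{[m]}$ have stamp $a$.

*Case $\ell=0$.* Allocate $\mathsf{box}_aS_F$.

*Case $\ell=\varphi_f(a)>0$.* Choose $b\in\mathrm{From}(a)$ with $f(b)=\ell$. By (1), $S_F$ is a $b$-job. Order it at $b$. The resulting value $S_F^{[L]}$ is freezable at $a$, and freezing it gives $t$.

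*Remaining case.* Here $\ell=\min\{\mu_f(a),1+\gamma_f(a)\}\ge1$. Choose a simple link cycle $a=c_0,c_1,\dots,c_q=a$ attaining $\gamma_f(a)$. For $i<q$, choose $b_i$ with $c_i\in\mathrm{Make}(b_i)$ and $f(b_i)=\mu_f(c_i)$. Define

$$
\begin{aligned}
B_0&=\lambda z.\,\mathsf{share}\,u=z\,\mathsf{in}\ \mathsf{box}_{a}\big(\lambda h.\,S_F((\mathsf{link}_{c_1}u)\,h)\big),\\
B_i&=\lambda z.\,\mathsf{share}\,u=z\,\mathsf{in}\ \mathsf{box}_{c_i}(\mathsf{link}_{c_{i+1}}u)\qquad(0<i<q).
\end{aligned}
$$

Each $B_i$ is a $b_i$-job. Order $\lambda x.(B_0,x)$ at $b_0$. For $i>0$, order $(\lambda x.(B_i,x))^{[n]}$ at $b_i$.

Applying the supplied values to $\star$ gives $q$ stacks. Stack 0 holds $n^{\mu_f(a)}\ge L$ copies of $B_0$. For $i>0$, stack $i$ holds $n^{1+\mu_f(c_i)}\ge L$ copies of $B_i$.

The following value is a job for every grade:

$$D=\lambda\big(z,(y_0,x_0),\dots,(y_{q-1},x_{q-1})\big).\ \big(y_0(y_1(\cdots(y_{q-1}z))),\,x_0,\dots,x_{q-1}\big).$$

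If $\ell=\mu_f(a)$, order $D$ at $b_0$. Otherwise order $D^{[n]}$ at some $b_i$ with $f(b_i)=\gamma_f(a)$. Either way, the supplied value applies $D$ exactly $L$ times. Apply it to the tuple consisting of $\mathsf{box}_aI$ and the $q$ stacks.

Each round pops every stack and extends a list of linked thunks by one turn of the cycle. By induction, after $r$ rounds the first component is a thunk of grade $a$ that takes $F^{[m]}$ to $F^{[m+r]}$. The added operators come from the body of a box of grade $a$, so they have stamp $a$. After $L$ rounds we have $t$.

**Phase 2.** Choose $b$ with $f(b)=\kappa_f(a)$ and a simple link path from some $c\in\mathrm{Call}(b)$ to $a$. Going backwards along the path from $t$, allocate at top level one thunk $\mathsf{box}_{c'}(\mathsf{link}_{c''}u)$ for each edge $(c',c'')$, with $u$ bound to the previous thunk. This gives a thunk $t'$ of grade $c$ that behaves as in (5). Let

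$$U=\lambda(z,h).\ \mathsf{share}\,u=z\,\mathsf{in}\,\big(u,\ (\mathsf{call}_cu)\,h\big).$$

Order the $b$-job $U^{[n]}$, and apply the supplied value to $(t',I)$. This uses (5) exactly $n^{1+\kappa_f(a)}$ times. The second component of the result is therefore $F^{[n^{\Phi(f)(a)}]}$, with stamps in $\{0,a\}$.

**Size.** The number of orders is bounded in terms of $\Sigma$. Each $F_a$ is written exactly once, either in an order or in the top-level code. All other new text has size $O(n)$. So the program has size at most $Kn+O(n)+\sum_a|F_a|$. ∎

Suppose $k$ is finite. By (3), $f_k=e$. Choose $a\in G_0$ with $e(a)=k-1$. Take $F_a=I^{[n]}$, take all other jobs to be $I$, and apply component $a$ of the result to $\star$. This program has size $O(n)$ and runs for at least $n\cdot n^{e(a)}=n^k$ steps. Since $W_\Sigma$ is monotone, $W_\Sigma(n)=\Omega(n^k)$.

Suppose instead that $e(a)=\infty$. By (3), $f_j(a)\ge j$. Use Lemma 3 with $n=2$ and all jobs equal to $I$, and apply component $a$ to $\star$. This program has size $O(j)$ and runs for at least $2^j$ steps.

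Freeze was used only when $\varphi_f(a)>0$, which requires $\mathrm{From}(a)\neq\{0\}$. This completes the proof of Theorem 1. ∎

## 6. Particular policies

The *light policy* $\mathcal L_d$ has $G=\{1,\dots,d\}$ and

$$\mathrm{Make}(a)=\mathrm{Call}(a)=\{b:b>a\},\quad \mathrm{Link}(a)=\{b:b\ge a\},\quad \mathrm{From}(a)=\{0,\dots,a-1\}.$$

**Corollary.** $W_{\mathcal L_d}(n)=\Theta(n^{2^d})$. Every strictly larger policy on the same grades has at least exponential worst case.

*Proof.* The function $e(a)=2^a-1$ is increasing, and for it $\mu_e(a)=\kappa_e(a)=\varphi_e(a)=\gamma_e(a)=e(a-1)$. Since $e(a)=1+2e(a-1)$, it is the fixed point.

Suppose a strictly larger policy has a finite fixed point $e$. The Call edges give $e(1)<\dots<e(d)$. Each possible extra permission now gives a contradiction.

* If $b\in\mathrm{Call}(a)$ with $b\le a$, then $e(b)>e(a)$.
* If $b\in\mathrm{Make}(a)$ with $b\le a$, the link loop at $b$ gives $e(b)>\mu_e(b)\ge e(a)$.
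* If $b\in\mathrm{Link}(a)$ with $b<a$, there is a bad cycle.
* If $b\in\mathrm{From}(a)$ with $b\ge a$, then $e(a)>e(b)$. ∎

In the next two examples, $\mathrm{From}(a)=\{0\}$ and unspecified sets are empty.

**Every degree occurs.** Take $G=\{1,\dots,d\}$, $\mathrm{Make}(a)=G$ and $\mathrm{Call}(a)=\{b:b>a\}$. Then $e(a)=a$, and the degree is $d+1$.

**Acyclicity is not necessary.** Take $G=\{a,b\}$, $\mathrm{Link}(a)=\{b\}$, $\mathrm{Link}(b)=\{a\}$ and $\mathrm{Make}(a)=\{a\}$. Grade $a$ is recursive and allocates thunks of its own grade. Nevertheless $e(b)=1$ and $e(a)=1+\min\{e(a),1\}=2$, so the worst case is $\Theta(n^3)$. Adding $b$ to $\mathrm{Make}(a)$ moves the policy to case 2.

## 7. The calculus of Brunel and Madet

The terms of [1] are built from variables, constants and regions $r$, using λ, application, arithmetic on values, $!M$, $§M$, $\mathsf{let}\,{\dagger}x=V\,\mathsf{in}\,M$ for $\dagger\in\{!,§\}$, $\mathsf{get}(r)$ and $\mathsf{set}(r,V)$. The values are variables, constants, regions, abstractions, $!V$ and $§V$.

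The depth of an occurrence is the number of modalities around it. The depth of a term is the maximum depth of its occurrences, and its size is its number of syntax nodes.

Their machine evaluates from right to left. Its *principal* steps are call-by-value β, arithmetic, get, set, and $\mathsf{let}\,{\dagger}x={\dagger}V\,\mathsf{in}\,M\to M[V/x]$. Its *search* steps only move the focus. They enter the argument of an application, pass from the argument to the function, enter a modal term that is not a value, or leave that term.

Call a term *stratified* if it satisfies the following conditions.

* **(S1)** A variable bound by λ or let § occurs at most once, and not inside a !-subterm of its scope.
* **(S2)** A variable bound at depth $i$ occurs at depth $i$ if it is bound by λ, and at depth $i+1$ if it is bound by a let.
* **(S3)** Every !-subterm is $!V$, where $V$ has at most one occurrence of a free variable.
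* **(S4)** All accesses to a given region occur at the same depth.

The typing rules of [1, §2.2] enforce these conditions directly.

> **Theorem 2.** Started with an empty stack and store, a stratified term of size $n$ and depth $d$ stops within $3n^{2^d}$ machine steps. Conversely, there is an absolute constant $C$ such that, whenever $n\ge C(d+1)$, some well-typed term of depth $d$ and size at most $n$ takes at least $(n/C)^{2^d}$ steps. This term uses no regions or recursive types.

### Upper bound

**Translation.** Treat free variables as inert constants and regions as locations. Translate as follows, and homomorphically elsewhere.

* $§M$ becomes $(M,\star)$, and let § becomes the let for pairs.
* $!V$ at depth $i$ becomes $\mathsf{box}_{i+1}V$, and let ! becomes share.
* An occurrence at depth $i$ of a variable $u$ bound by let ! becomes $\mathsf{link}_iu$ if the innermost modality around it is !. It becomes $\mathsf{call}_iu$ if that modality is §.

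By (S1)–(S3), the result is a freeze-free $\mathcal L_d$-program. Each source node yields at most one operator, and the leftmost leaf yields none. So the translation has size at most $n$. By (4), each of its runs releases at most $n^{2^d}$ operators.

**Read-back.** We read a target term back by inverting the translation. If the body of $t$ reads back as $V$, then $t$ reads back as $!V$, while $\mathsf{call}_it$ and $\mathsf{link}_it$ read back as $V$. This is well defined because the body of $t$ mentions only older thunks. Read-back commutes with affine substitution, and it turns $[t/u]$ into $[V/u]$.

Measure depth in the target by counting enclosing pairs and boxes. The body of a thunk of grade $i$ starts at depth $i$, and a stored value starts at the depth of its region. We maintain these invariants:

* (S2) and (S4) hold.
* Bodies of boxes and thunks read back as values.
* A box or thunk name used as a term at depth $i$ has grade $i+1$.
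* A call or link at depth $i$ has index $i$. Its argument is a shared variable or a thunk of grade $i$.

They hold initially. Each step used below preserves them, because it moves or copies terms only to positions of the same depth. In particular, a share at depth $i$ substitutes a thunk of grade $i+1$ into calls and links at depth $i+1$.

*Claim.* If a closed target subterm reads back as a source value, then box, call and link steps reduce it to a target value with the same read-back.

Such a term is an atom, an abstraction, a box, a pair $(M,\star)$, or a call or link of some $t$. The first two are values, and a box takes one step. For the others, use induction on the newest thunk name in the term, and then on its size. Grades match by the invariants. This proves the claim.

**Principal steps.** Suppose the target state reads back as the current source term and store. The path to the source redex consists of applications and §-terms that are not values. Boxes, thunk names, calls and links all read back as values. So this path is present in the target, where it forms an evaluation context.

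By the claim, we can reduce the operands to target values. An abstraction, $!V$, $§V$ or numeral in the source then corresponds to an abstraction, thunk name, pair or numeral, respectively. The matching target rule applies, and its result reads back as the next source state. Thus each principal step costs at least one target step.

**Search steps.** For the same reason, the application or §-node involved in a search step is a released operator of the target. Charge the step to it.

An application is charged at most twice, since it then stays on the stack until β consumes it. A §-node is charged at most twice, since once it is left it is the root of a closed value and is never entered again. The total number of machine steps is therefore at most $3n^{2^d}$.

### Lower bound

We use repeated squaring, as in [10], with additive size cost at each depth. Let $q_1,\dots,q_d,q'$ be positive integers. Define types and closed values $F_i:A_i\multimap A_i$ by

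$$A_d=\mathsf{Unit},\qquad A_{i-1}={!}(A_i\multimap A_i)\multimap §(A_i\multimap A_i),\qquad F_d=I^{[q']},$$

$$
\begin{aligned}
F_{i-1}=\lambda h.\lambda f.\ &\mathsf{let}\,!u=f\ \mathsf{in}\ \mathsf{let}\,!v={!}(\lambda z.F_i(u\,z))\ \mathsf{in}\\
&\big(\lambda w.\,\mathsf{let}\,§g=w\ \mathsf{in}\ §(\lambda z.\underbrace{v(\cdots v}_{2q_i}(g\,z)\cdots))\big)\,(h\ {!v}).
\end{aligned}
$$

Let $Z=\lambda f.§I$, and put

$$Q_d(g)=g\,(),\qquad Q_{i-1}(g)=\big(\lambda w.\,\mathsf{let}\,§g'=w\ \mathsf{in}\ §Q_i(g')\big)\,(g\,Z\ {!I}).$$

Every !-term here is a value with at most one free variable occurrence. Only variables bound by let ! are repeated. With the types shown, $Q_0(F_0)$ has type $§^d\mathsf{Unit}$. Its depth is $d$, and its size is at most $C_0(d+1+q'+\sum_iq_i)$ for an absolute constant $C_0$.

Define *$m$-iterates* of $F$ inductively. The value $I$ is a 0-iterate and $F$ is a 1-iterate. If each $g_j$ is an $m_j$-iterate, then $\lambda z.g_1(\cdots(g_rz))$ is a $\sum_jm_j$-iterate. Applying an $m$-iterate to a value applies $F$ $m$ times in succession.

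Let $Z_m$ be the value obtained by applying $F_{i-1}$ to $Z$ $m$ times. If $g$ is a $j$-iterate of $F_i$, then $Z_m\,{!g}$ evaluates to $§g'$, where $g'$ is a $2q_i\sum_{r=1}^m(j+r)$-iterate of $F_i$. This follows by induction on $m$. The outermost layer binds $v$ to a $(j+1)$-iterate, passes $!v$ to $Z_{m-1}$, and composes the result with $2q_i$ copies of $v$.

Taking $j=0$, we see that the run reaches $Q_i(g)$ with $g$ an $m_i$-iterate of $F_i$, where

$$m_0=1,\qquad m_i=q_i\,m_{i-1}(m_{i-1}+1)\ge q_i\,m_{i-1}^2.$$

So it takes at least $q'm_d\ge q'\prod_iq_i^{2^{d-i}}$ steps.

Choose $q=n/(2C_0)$, $q_i=\lceil q/2^i\rceil$ and $q'=\lceil q/2^d\rceil$. The size is at most $C_0(q+2d+2)$, which is at most $n$ when $n\ge4C_0(d+1)$. Since $d+\sum_{i=1}^d i\,2^{d-i}=2^{d+1}-2$, the number of steps is at least $(q/4)^{2^d}$. Thus $C=8C_0$ works. ∎

## 8. Scope

Like the theorem of [1], these results count steps of weak call-by-value evaluation. They do not subsume the bounds for reduction under λ in [2, 4, 5, 9].

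The upper bounds use no types, so they remain valid under any type discipline, including polymorphism and unguarded recursive types. As in any untyped calculus, a run may stop because it is stuck. Matching the grade of a call with that of its thunk is an ordinary tag check, and Section 7 shows that it never fails in the simulation of [1]. Freezability is checked at run time. I do not give a static type system that guarantees this check succeeds.

## References

1. A. Brunel, A. Madet. Indexed realizability for bounded-time programming with references and type fixpoints. arXiv:1206.4833, 2012.
2. A. Madet. A polynomial time λ-calculus with multithreading and side effects. PPDP 2012. arXiv:1209.5851.
3. U. Dal Lago, S. Martini, D. Sangiorgi. Light logics and higher-order processes. EPTCS 41, 2010. arXiv:1011.6431.
4. L. Roversi, L. Vercelli. A local criterion for polynomial-time stratified computations. FOPARA 2009. See also L. Vercelli, *On the complexity of stratified logics*, arXiv:1002.3453, Proposition 4.3.40.
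5. M. Perrinel. Paths-based criteria and application to linear logic subsystems characterizing polynomial time. arXiv:1701.01413, 2017.
6. U. Dal Lago, G. Pellitta. Complexity analysis in presence of control operators and higher-order functions. arXiv:1310.1763, 2013.
7. E. Chu, Y. Guo, J. Hoffmann. Handling exceptions and effects with automatic resource analysis. Proc. ACM Program. Lang. 10 (OOPSLA1), 2026. arXiv:2603.02260.
8. J.-Y. Girard. Light linear logic. Information and Computation 143, 1998.
9. K. Terui. Light affine lambda calculus and polynomial time strong normalization. Archive for Mathematical Logic 46, 2007.
10. P. Møller Neergaard, H. Mairson. LAL is square: representation and expressiveness in light affine logic. Workshop on Implicit Computational Complexity, 2002.
11. Y. Deng, D. Sangiorgi. Ensuring termination by typability. Information and Computation 204, 2006.
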